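\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\bX}{\overline{X}}
\numberwithin{equation}{section}

\title[Singular Fano varieties with $\delta\geq 3$]{Gorenstein canonical Fano varieties with Lefschetz defect at least 3}
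\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casagrande, Romano and Secci showed that a Fano manifold with Lefschetz defect $3$ is a blow-up of a $\pr^2$-bundle, in one of two explicit ways. We classify, in every dimension, the Fano varieties with Gorenstein canonical singularities and Lefschetz defect at least $3$. We assume neither $\Q$-factoriality nor any bound on the non-terminal locus. Besides degenerate forms of the two known constructions, the list consists of one new construction, with quartic del Pezzo fibers, of products with a del Pezzo surface, and of quotients of such products by an involution.
\end{abstract}
\maketitle

\section{Introduction}
\noindent In this paper a \emph{Fano variety} is a normal complex projective variety $X$, \emph{with Gorenstein canonical singularities}, such that $-K_X$ is ample. If $-K_X$ is only nef and big, $X$ is \emph{weak Fano}, and its anticanonical model is Fano. For a closed subset $Z\subseteq X$, let $\N(Z,X)\subseteq\N(X)$ be the span of the numerical classes of the curves in $Z$. The \emph{Lefschetz defect} is
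$$\delta_X:=\max\bigl\{\codim\N(D,X)\,|\,D\neq 0\text{ an effective Cartier divisor in }X\bigr\}.$$
For $\Q$-factorial $X$ this is the usual definition by prime divisors. In the smooth case the varieties with $\delta_X\geq 3$ are known.

\begin{thm}[\cite{Cas12}, Th.~3.3, and \cite{CRS}, Th.~1.4]\label{smooth}
Let $X$ be a smooth Fano variety. If $\delta_X\geq 4$, then $X$ has a del Pezzo surface as a factor. If $\delta_X=3$, then $X$ is the blow-up of a $\pr^2$-bundle over a smooth Fano variety along three sections, or along two sections and a bisection, of an explicit form.
\end{thm}

For singular varieties, Della Noce \cite{DN} treated the case where $X$ is $\Q$-factorial with finitely many non-terminal points. She proved that $\delta_X\leq 8$, and that for $\delta_X\geq 4$ there is a finite morphism from $X$ to the product of a surface and another variety. Montero \cite{Mon} studied divisors of Picard number one in the same class. As explained in \cite{Cas23}, the method stops at worse singularities because of small contractions with one-dimensional fibers. The recent results on $\delta_X=2$ in \cite{Cas26} concern smooth varieties. We know of no earlier structure theorem for singular varieties with $\delta_X=3$.

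Here we determine all Fano varieties with $\delta_X\geq 3$. They are built from a Fano variety $T$ of dimension $\dim X-2$ in one of four ways. Constructions A and B extend those of \cite[Prop.~1.2 and 1.3]{CRS}: some of the ampleness conditions are relaxed, and the bisection may be singular, reducible or non-reduced.

\begin{proposition}[Construction A]\label{A}
Let $D_1,D_2,D_3$ be Cartier divisors on a Fano variety $T$, such that all the divisors $M_{ij}:=-K_T+D_i-D_j$ are nef. Assume one of the following:
\begin{enumerate}[$(A1)$]
\item $M_{12}$ and $M_{13}$ are ample, $M_{21}$ and $M_{23}$ have degree zero on the same curves, and so do $M_{31}$ and $M_{32}$;
\item $D_2=D_3$.
\end{enumerate}
Let $\bX$ be the blow-up of $Z:=\pr_T(\ol(D_1)\oplus\ol(D_2)\oplus\ol(D_3))$ along the three coordinate sections $S_1,S_2,S_3$. Then $\bX$ is weak Fano, and its anticanonical model $X$ has $\delta_X\geq 3$.
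\end{proposition}

\begin{proposition}[Constructions B and C]\label{BC}
Let $N$ be a Cartier divisor on a Fano variety $T$, and let $b\in H^0(T,2N)$ and $\lambda\in\C\smallsetminus\{0,1\}$ be arbitrary. Let $H$ be a tautological divisor of $\ph\colon Z:=\pr_T(\ol(N)\oplus\ol\oplus\ol)\to T$, and let $x\in H^0(H-\ph^*N)$ and $y,z\in H^0(H)$ be the coordinates. Consider the subschemes
\begin{gather*}
S_1:=\{y=z,\ y^2=bx^2\},\qquad S_2:=\{x=z=0\},\\
S_3:=\{x=y=0\},\qquad S_4:=\{x=0,\ z=\lambda y\}.
\end{gather*}
\begin{enumerate}
\item[$(B)$] If $-K_T+N$ is ample and $-K_T-N$ is nef, let $\bX$ be the blow-up of $Z$ along $S_1,S_2,S_3$.
\item[$(C)$] If $-K_T+N$ and $-K_T-N$ are ample, let $\bX$ be the blow-up of $Z$ along $S_1,S_2,S_3,S_4$.
\end{enumerate}
In both cases $\bX$ is weak Fano, and its anticanonical model $X$ has $\delta_X\geq 3$.
\end{proposition}

In Construction C the variety $X$ is fibered in quartic del Pezzo surfaces, with $A_1$ singularities along a section. For the last construction, we call an involution \emph{unimodular} if at each fixed point it acts trivially on the fiber of the canonical bundle.

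\begin{proposition}[Construction Q]\label{Q}
Let $S$ be a Fano surface and $T$ a Fano variety. Let $\Lambda$ be either the trivial group, or a group of order $2$ acting on both $S$ and $T$ by non-trivial unimodular involutions; in the second case let $K_S^2\in\{2,4\}$. Assume that $\rho_{S/\Lambda}\geq 4$. Then $X:=(S\times T)/\Lambda$ is Fano, and $\delta_X\geq\rho_{S/\Lambda}-1\geq 3$.
\end{proposition}

\begin{thm}[Structure theorem]\label{main}
A Fano variety $X$ with Gorenstein canonical singularities has $\delta_X\geq 3$ if and only if it is given by Construction A, B, C or Q. If $\delta_X\geq 4$, then it is given by Construction Q, with $\rho_{S/\Lambda}=\delta_X+1$.
\end{thm}

\subsection*{Sharpness}
Construction C and the non-trivial quotients do occur outside the smooth pattern: the first is needed already for threefolds, and the second gives terminal $4$-folds with $\delta_X=4$ which are not products. The defect becomes unbounded if we drop the Gorenstein condition, or if we allow Weil divisors in its definition. See Section~\ref{examples}.

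\subsection*{Strategy of the proof of Theorem \ref{main}}
We do not use Theorem~\ref{smooth}, but we rely on two ideas from its proof. The first is Casagrande's MMP for $-D$ \cite{Cas12}, adapted to singular varieties in \cite{DN}. In our setting it yields disjoint loci ruled by curves of degree one, which need not be divisors. Our main new tool is Lemma~\ref{meeting}: two such loci are Cartier divisors as soon as they cross each other. With it, a second MMP gives a del Pezzo fibration on a crepant model of $X$.

If no ruled divisor of this fibration has a negative section over a curve, we use Riemann--Roch to show that the fibration is locally trivial in codimension one. This leads to Construction Q. Otherwise we factor it through a $\pr^2$-bundle. Following the second idea, from \cite{CRS}, we restrict to a general curve in the base and bound the blown-up subschemes by finding collinear points. This leads to Constructions A, B and C.

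\subsection*{Structure of the paper}
Section~\ref{prel} contains the results on ruled loci and on the MMP. Section~\ref{constr} treats the four constructions. We produce the fibration in Section~\ref{fibr} and prove Theorem~\ref{main} in Section~\ref{proof}. Section~\ref{examples} contains examples.

\section{Notation and preliminaries}\label{prel}
\noindent We follow the terminology of \cite{KM}, and set $n:=\dim X$. Curves are irreducible. A curve is \emph{null} if it has anticanonical degree zero. A divisor class is \emph{trivial} on a closed subset if it has degree zero on all its curves. An open subset is \emph{big} if its complement has codimension at least $2$.

A weak Fano variety is of Fano type, and so are the targets of its contractions and the steps of its MMP's \cite[Lemma 2.8]{PS}. A variety of Fano type has rational singularities. Its cone of curves is spanned by finitely many rational curves, every face can be contracted, and a Cartier divisor trivial on that face descends. We use \cite{BCHM} for canonical models, terminalizations, and finiteness of models.

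\subsection{Ruled loci}
Let $X$ be weak Fano. A \emph{ruled locus} is a non-empty connected closed subset $E\subset X$ which is the exceptional locus of a projective birational morphism $\ph\colon U\to U_0$, where $U\subseteq X$ is open, $U_0$ is normal, $-K_U$ is $\ph$-ample, and the fibers have dimension at most one. The non-trivial fibers are the \emph{lines} of $E$, and $B:=\ph(E)$ is its \emph{base}.

The use of the flip in the next lemma goes back to an argument of Shokurov, see \cite{DN}.

\begin{lemma}\label{local}
\begin{enumerate}[$(a)$]
\item Locally over $U_0$ there is a closed embedding $U\subset U_0\times\pr^1$ with $\ol(-K_U)=\ol(1)$. Thus $E\to B$ is a $\pr^1$-bundle, and the lines are numerically equivalent, of anticanonical degree $1$.
\item There is a crepant projective birational morphism $\pi\colon X'\to X$, an isomorphism outside $E$, such that $\pi^{-1}(E)$ is a ruled locus. It is the support of an effective $\Q$-Cartier divisor $\Theta$, of degree $-1$ on its lines, with $-\Theta$ $\pi$-ample. The preimage of a line $f$ of $E$ is a product $\Phi\times f$; here $\pi$ is the second projection, and the curves $\{pt\}\times f$ are lines.
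\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The sheaves $\ol_U$, $\omega_U$ and $\omega_U^{-1}$ have $R^1\ph_*=0$, and so does any quotient of a sum of copies of them. Let $f$ be the scheme-theoretic fiber over $y\in B$. Since $\mathfrak{m}_y\ol_U$ is a quotient of a free sheaf, $H^0(\ol_f)=\C$. Thus $\chi(\ol_f)=1$ and $0\leq\chi(\omega_{U|f})=1+K\cdot f$. It follows that $f\cong\pr^1$ has degree one. The two sections of $\omega^{-1}_{U|f}$ lift, because $R^1\ph_*(\mathfrak{m}_y\omega_U^{-1})=0$, and they give the embedding.

$(b)$ Let $U^+\to U_0$ be the relative canonical model of $U$; it is a small morphism. Let $U'$ be the normalized graph of $U\dashrightarrow U^+$, with projections $\pi$ and $q$, and set $\Theta:=\pi^*K_U-q^*K_{U^+}$. Then $-\Theta$ is ample over $U_0$. By the negativity lemma $\Theta$ is effective, and its support is the whole preimage of $B$. So $U^+$ is canonical, and every divisor lying over $B$ has positive discrepancy with respect to $U^+$.

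Locally $U'$ is finite over $U^+\times\pr^1$. Hence a component of $\Theta$ lies over a point $\eta\in U^+$ of codimension $2$, where $U^+$ is terminal and therefore smooth. Let $\ma{M}\subseteq|-K|$ be the pencil given by $(a)$. The pair $(U^+,\ma{M})$ is crepant to $(U,\ma{M})$, which is canonical. So $\ma{M}$ has multiplicity one at $\eta$, and its base ideal is $(u,v^k)$ in suitable parameters. The blow-up of this ideal is normal, with a single exceptional divisor, along which both the discrepancy and the order of $\ma{M}$ equal $k$. Thus $\pi$ is crepant.

Now $(a)$ applies to $q$, whose exceptional locus is $\Supp\Theta$. The remaining claims follow, with $\Phi$ a fiber of $U^+\to U_0$.
\end{proof}

We say that $E$ is \emph{Cartier} if $\pi$ is an isomorphism and $\Theta$ is Cartier. Then we write $E$ for the divisor $\Theta$, which may be reducible or non-reduced. In this case $U_0$ is Gorenstein canonical and $K_U=\ph^*K_{U_0}+E$. By $(a)$, $\ph$ is the blow-up of a local complete intersection subscheme of codimension $2$.

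\begin{lemma}\label{meeting}
Let $E,G\subset X$ be ruled loci, and let $f\subset E$ and $g\subset G$ be lines such that $f\cap g\neq\emptyset$, $f\not\subset G$ and $g\not\subset E$. Then $E$ is Cartier near $f$, and $G$ is Cartier near $g$.
\end{lemma}
\begin{proof}
Let $\Cl$ be the rational class group of a $\Q$-factorial terminalization of $X$. It is generated by the divisors of discrepancy zero over $X$, including the prime divisors of $X$. Let $\Cl_f$ be its quotient by the generators whose center does not contain $f$. Let $\Cl_f^+$ be its quotient by the generators whose center is disjoint from $f$ or contained in $E$. Define $\Cl_g$ and $\Cl_g^+$ likewise. The assumptions give surjections $\Cl_f^+\to\Cl_g$ and $\Cl_g^+\to\Cl_f$.

We claim that $\dim\Cl_f^+\leq\dim\Cl_f$. In the notation of the previous proof, let $V\to U^+$ be a $\Q$-factorial terminalization, and set $y:=\ph(f)$. No divisor of $V$ lies over $B$, so $\Cl_f^+$ is the rational class group of $V$ localized over $y$. The proof of Lemma~\ref{local}$(b)$ shows that the normalized graph $V'$ of $V\dashrightarrow U$ is crepant over $U$, and that its fiber over $y$ is $V_y\times f$. Pull-back from $V$ to a terminalization of $V'$ defines a linear map $\Cl_f^+\to\Cl_f$. A class in the kernel is trivial on $V_y\times\{p\}$ for general $p\in f$, hence is zero by the relative base point free theorem. This proves the claim.

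By symmetry $\dim\Cl_g\leq\dim\Cl_f^+\leq\dim\Cl_f\leq\dim\Cl_g^+\leq\dim\Cl_g$, so the two surjections are isomorphisms. The Cartier divisor $K_X$ vanishes in $\Cl_f$ and $\Cl_g$, hence in $\Cl_g^+$ and $\Cl_f^+$. This means that the targets of the two contractions are $\Q$-Gorenstein at the images of $f$ and $g$. So $E$ and $G$ are $\Q$-Cartier divisors near these lines.

Now let $\ph\colon U\to U_0$ be the contraction of $G$, shrunk around $\ph(g)$, and let $m$ be the index of $U_0$ at this point. We show that $m=1$; the case of $E$ is symmetric. The index one cover of $U_0$ induces a cover $U^\natural\to U$ of degree $m$. It is \'etale outside the preimage $\Sigma\subset G$ of the non-Gorenstein locus of $U_0$, and this locus has codimension at least $3$. Hence $U^\natural$ is Gorenstein canonical. By Lemma~\ref{local}$(a)$ the preimage of $g$ has degree one, so the cover is totally ramified at $p\in f\cap g$.

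Near $p$ we have $E=B'\times\Delta$, with $\Delta$ a disc and $B'$ contractible of pure dimension $n-2$. Since $g\not\subset E$, we have $\dim(E\cap\Sigma)\leq n-3$, so the discs $\{b\}\times\Delta$ which miss $\Sigma$ are dense. Since $f\not\subset G$, we can assume that some slice $B'\times\{q\}$ misses $\Sigma$. The cover is trivial over this slice. It is also trivial over each $(\{b\}\times\Delta)\smallsetminus\Sigma$, because a loop there can be moved to a disc missing $\Sigma$. So it is trivial over $(B'\times\Delta)\smallsetminus\Sigma$.

On the other hand, the preimage of $E$ is set-theoretically a hypersurface in the Cohen--Macaulay germ of $U^\natural$ over $p$. It cannot be disconnected by removing a subset of codimension $2$ in it \cite{Har}. Hence $m=1$.
\end{proof}

A \emph{ruled surface of $E$} is the base change of $E\to B$ by a non-constant map from a smooth projective curve. Every curve of $E$ other than a line is the image of a section of such a surface. An effective $\Q$-Cartier divisor $G$ is \emph{transverse} to $E$ if it meets $E$ and contains no line $f$ of $E$. Then $G\cdot f>0$ and $\N(E,X)=\R f+\N(E\cap G,X)$. Two Cartier ruled loci are \emph{adjacent} if each is transverse to the other.

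We call $E$ \emph{flat} if none of its ruled surfaces contains a curve of negative self-intersection. On each of them, let $c$ be the class with $c^2=0$ and $c\cdot f=1$. A flat Cartier ruled locus is \emph{balanced} if $E\cdot c=0$ for all these classes.

\begin{remark}\label{disjoint}
Let $G_1,G_2$ be disjoint divisors transverse to $E$, and $R$ a ruled surface of $E$. The components of $G_{1|R}$ are orthogonal to $G_{2|R}$, so they are proportional to one class $c_1$ with $c_1\cdot f=1$. Define $c_2$ likewise. Then $c_1\cdot c_2=0$ and $c_1^2=-c_2^2$. The cone $\NE(R)$ is spanned by $f$ and by a class $c_i$ with $c_i^2\leq 0$. Moreover $c_1=c_2$ if and only if $R$ has no negative curve, and this holds if $R$ contains a curve disjoint from $G_1\cup G_2$. In particular three disjoint transverse divisors force $E$ to be flat.
\end{remark}

\subsection{The MMP for $-D$}\label{MMP}
We adapt \cite[\S 2]{Cas12} and \cite{DN} to varieties which are not $\Q$-factorial. Let $X$ be weak Fano, $X\to T$ a contraction (possibly to a point), and $D$ an effective $\Q$-Cartier divisor which dominates $T$. Assume that $-K_X-tD$ is nef over $T$ for small $t>0$.

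Set $X_0:=X$. Given $X_i$ and the push-forward $D_i$ of $D$, let $t_i>0$ be maximal such that $-K_{X_i}-t_iD_i$ is nef over $T$. Choose a relative extremal ray $R_i$ on which this divisor vanishes and $D_i$ is positive; then $-K_{X_i}\cdot R_i>0$. Let $\ph_i\colon X_i\to Y_i$ be its contraction. If $\ph_i$ is birational, let $X_{i+1}$ be the canonical model of $X_i$ over $Y_i$. Then $X_{i+1}$ is canonical and small over $Y_i$, the push-forward of a $\Q$-Cartier divisor is $\Q$-Cartier, and $t_{i+1}\geq t_i$.

On a common resolution $\wi{X}$, with maps $p_i\colon\wi{X}\to X_i$, set $\Theta_i:=p_i^*K_{X_i}-p_{i+1}^*K_{X_{i+1}}$. As in Lemma~\ref{local}, $\Theta_i$ is effective with support $p_i^{-1}(\Exc\ph_i)$. Moreover $p_{i+1}^*D_{i+1}=p_i^*D_i+t_i^{-1}\Theta_i$, so $D_{i+1}\neq 0$. By finiteness of models the process stops, with a contraction of fiber type $\ph_k\colon X_k\to Y$. We number the steps $0,\dotsc,k$.

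For $a<i$, the set $\bigcup_{a\leq j<i}\Supp\Theta_j$ is the preimage of its image in $X_i$, by induction on $i$. For $a=0$ call this image $\Sigma_i$. It has codimension at least $2$ and lies in $D_i$, and its complement is isomorphic to an open subset of $X$. A curve $C\subset X_i$ not contained in $\Sigma_i$ has transforms $\wi{C}\subset\wi{X}$ and $\w{C}\subset X$, and
\begin{equation}\label{degree}
-K_{X_i}\cdot C=-K_X\cdot\w{C}+\sum_{j<i}\Theta_j\cdot\wi{C}.
\end{equation}

A step $i<k$ is \emph{special} if $\ph_i$ is finite on $D_i$ and contracts no transform of a null curve of $X$. Given a subspace $V\subseteq\Nu(X)$ of classes trivial on $D$, let $V^i\subseteq V$ consist of the classes whose push-forwards vanish on $R_0,\dotsc,R_{i-1}$. A step $i\leq k$ is \emph{$V$-active} if $V^{i+1}\neq V^i$.

\begin{lemma}\label{steps}
\begin{enumerate}[$(a)$]
\item If step $i$ is special, then $\Exc\ph_i$ is disjoint from $\Sigma_i$. Its connected components are ruled loci of $X$, called \emph{special loci}, and $D$ is transverse to them. Distinct special loci are disjoint. If one of these components $G$ is Cartier, then $G=\Exc\ph_i$, $X_{i+1}=Y_i$, and $\Theta_i=p_0^*G$.
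\item There are $\dim V$ active steps. At each of them $\ph_i$ is finite on $D_i$, and some class in $V^i$ is non-zero on the transform of every contracted curve.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The fibers of $\ph_i$ have dimension at most one, since $D_i$ is $\ph_i$-ample. A contracted curve $C$ is not contained in $\Sigma_i$, so it contains a Gorenstein point of $X_i$. For a $K$-negative birational contraction of a canonical variety with such fibers, this implies $-K_{X_i}\cdot C\leq 1$ \cite[Lemma 1.1]{Ish}. As $-K_X\cdot\w{C}\geq 1$, \eqref{degree} gives $C\cap\Sigma_i=\emptyset$. The other claims follow; for the last one note that $G\cdot R_i<0$.

$(b)$ For $L\in V^i$ with push-forward $L_i$ we have $p_0^*L=p_i^*L_i$, so $L_i$ is trivial on $D_i$. This gives the second claim. A class in $V^{k+1}$ descends to $Y=\ph_k(D_k)$, hence is zero. This gives the first.
\end{proof}

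\begin{lemma}\label{conic}
In this MMP suppose that $D$ is a Cartier ruled locus, that $k\geq 2$, and that all the birational steps are special, with loci $G_1,\dotsc,G_k$ adjacent to $D$. Suppose that $\psi\colon X\to Y$ is finite on $D$ and contracts no null curve.
\begin{enumerate}[$(a)$]
\item The fibers of $\psi$ which meet $G_i$ are cycles $g_i+\wi{g}_i$, where $g_i$ is a line of $G_i$ and $G_i\cdot\wi{g}_i=1$. The curves $\wi{g}_i$ are the lines of a ruled locus $\wi{G}_i$ adjacent to $G_i$. We have $G_i+\wi{G}_i=\psi^*A_i$, for pairwise disjoint effective Cartier divisors $A_i$.
\item The lines of $D$ span an extremal ray of $\NE(Y)$. Its contraction $\xi$ is finite on each $A_i$, and all its fibers are irreducible curves.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The fibers of $\psi$ have dimension one and $Y$ is normal. So they form a family of cycles \cite[I.3.17]{Kol}, of anticanonical degree $2$ and $G_i$-degree $0$. This gives the first claim, and shows that no fiber meets two of the $G_i$. The divisor $-K_X-G_i$ is $\psi$-nef and $\psi$-big, and among the contracted curves it vanishes exactly on the $\wi{g}_i$. So they form a ruled locus, and Lemma~\ref{meeting} applies. Finally $G_i+\wi{G}_i$ is trivial on the fibers.

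$(b)$ The finite map $D\to Y$ is surjective. Apply Remark~\ref{disjoint} to $\psi^*A_1$ and $\psi^*A_2$: the cone $\NE(Y)$ is spanned by the image of a line, on which $A_1+A_2$ is positive, and by curves on which $A_1+A_2$ is non-positive. So the line is extremal, and $\xi$ is of fiber type. The $A_i$ are disjoint and $\xi$-ample, so $\xi$ is finite on them and has one-dimensional fibers.

The normalization of a component of $D$ is finite and surjective over the normal variety $Y$, so its map to $Y$ is open. The preimage of a fiber of $\xi$ is a finite disjoint union of lines. Each of them has open and closed image in that fiber, which is therefore irreducible.
\end{proof}

\section{Constructions A, B, C and Q}\label{constr}
\noindent In Constructions A, B and C we write $h\colon\bX\to Z$ for the blow-up, $E_i$ for the exceptional divisor over $S_i$, and $\sigma\colon\bX\to T$ for the projection. This is a flat morphism whose fibers have at most $A_1$ singularities. So $\bX$ is Gorenstein with rational singularities, hence canonical.

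In each case we write $-K_{\bX}$ as the sum of $\sigma^*(-K_T)$ and an effective divisor on whose support it is nef. Then $-K_{\bX}$ is nef. It is big, because it is big on the fibers and $-K_T$ is ample. A Cartier divisor of degree zero on all null curves descends to $X$. So to prove $\delta_X\geq 3$ it is enough to find, among such divisors, an effective one disjoint from three others with independent classes.

\begin{proof}[Proof of Prop.~\ref{A}]
For $\{i,j,l\}=\{1,2,3\}$ let $E_i'$ be the transform of the $\pr^1$-bundle spanned by $S_j$ and $S_l$. The divisors $E_1,E_2',E_3,E_1',E_2,E_3'$ form a hexagon. The computations of \cite[Rem.~2.1, Lemmas 2.2 and 2.3]{CRS} do not use the smoothness of $T$. They give $-K_{\bX}\sim\sigma^*(-K_T)+\sum(E_i+E_i')$ and
\begin{equation}\label{hexagon}
E_i\cong\pr_T(\ol(M_{ij})\oplus\ol(M_{il})),\qquad E_i'\cong\pr_T(\ol(M_{ji})\oplus\ol(M_{li})),
\end{equation}
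where $-K_{\bX}$ restricts to the tautological class. So $\bX$ is weak Fano.

Every null curve lies in a side of the hexagon. If just one of the two summands has degree zero on its image, the curve lies in the corresponding vertex. If both do, it has degree zero on the two neighbouring sides.

Under $(A1)$ the null curves thus lie in $E_2\cup E_3$, and have degree zero on the other four sides. The side $E_1'$ is disjoint from $E_3',E_1,E_2'$.

Under $(A2)$ they lie in $E_1\cup E_1'$, and again have degree zero on the other four sides. These span a $3$-dimensional space, and are disjoint from a general member of the free pencil spanned by $E_2+E_3'\sim E_3+E_2'$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{BC}]
Let $\w{W}$ and $\w{H}_0$ be the transforms of $W:=\{x=0\}$ and $H_0:=\{y=z\}$. Then
$$-K_{\bX}\sim\sigma^*(-K_T)+\w{W}+\w{H}_0+h^*H,\qquad h^*H\sim\w{H}_0+E_1.$$
The normal bundle of $S_1$ is the pull-back of $\ol(N)\oplus\ol(2N)$. By adjunction, $-K_{\bX}$ restricts as follows:
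\begin{enumerate}[--]
\item on $\w{W}\cong\pr^1\times T$, to $\ol(1)\boxtimes\ol(-K_T-N)$ in case B, and to $\ol\boxtimes\ol(-K_T-N)$ in case C;
\item on $\w{H}_0$, to the tautological class of $\pr_T(\ol(-K_T)\oplus\ol(-K_T-N))$;
\item on $E_1$, to the tautological class of $\pr_{S_1}(\ol(-K_T)\oplus\ol(-K_T+N))$.
\end{enumerate}
So $\bX$ is weak Fano, and all null curves lie in $\w{W}$.

In case B they have the form $\{pt\}\times C$, and have degree zero on $E_1,E_2,E_3,\w{H}_0$. The divisor $E_2$ is disjoint from the other three.

In case C they are the curves $\pr^1\times\{pt\}$, and have degree zero on $E_1$ and on $2E_i+\w{W}$ for $i=2,3,4$. The divisor $E_1$ is disjoint from the other three.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{Q}]
The quotient map is \'etale in codimension one and the canonical bundle descends, so $X$ is Fano. For $D$ we take the preimage of an irreducible very ample curve of $S/\Lambda$.
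\end{proof}

\section{The del Pezzo fibration}\label{fibr}
\noindent Let $X$ be a Fano variety with $n\geq 3$ and $\delta_X\geq 3$. We fix a Cartier divisor $D$ computing $\delta_X$. Let $V\subset\Nu(X)$ be the space of classes trivial on $D$, so that $\dim V=\delta_X$.

\begin{thm}\label{fibration}
There are a crepant birational morphism $X'\to X$ and a contraction $\sigma\colon X'\to T$, with all fibers of dimension $2$, with the following properties. We call \emph{$\sigma$-divisor} a ruled locus of $X'$ whose lines are contracted by $\sigma$.
\begin{enumerate}[$(a)$]
\item $-K_{X'}$ is $\sigma$-ample, and the union of the null curves contains no fiber.
\item $\rho(X'/T)\geq\delta_X+1$, and $\Nu(X'/T)\to\Nu(S)$ is injective for a general fiber $S$.
\item Every $\sigma$-divisor is Cartier, with base finite over $T$. Two distinct $\sigma$-divisors are disjoint or adjacent. Their lines span $\NE(\sigma)$.
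\item If all $\sigma$-divisors are flat, then one of them is balanced.
\end{enumerate}
\end{thm}

Run the MMP for $-D$. Since $X$ has no null curves, Lemma~\ref{steps} gives two disjoint special loci $F,F'$ whose lines $f,f'$ are independent as linear forms on $V$. Let $X'\to X$ be the modification of Lemma~\ref{local}$(b)$ along both.

From now on we work on $X'$, and keep the names $D,V,F,F'$. Thus $F$ and $F'$ are disjoint $\Q$-Cartier divisors, and $D$ is transverse to them. Every null curve $\Gamma$ lies in a surface $\Gamma\times f\subset F$ or $\Gamma\times f'\subset F'$. It satisfies $F\cdot\Gamma\leq 0$, $F'\cdot\Gamma\leq 0$, and $D\cdot\Gamma=V\cdot\Gamma=0$.

The space $V_0:=V\cap f^\perp$ is trivial on $F$. Choose $L'\in V_0$ with $L'\cdot f'=1$. As $F'$ is not trivial on $D$, the space $V_1:=V_0+\R F'$ has dimension $\delta_X$. It is trivial on $F$.

\begin{step}\label{surface}
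Let $R\subset X'$ be an irreducible surface which meets $F$ and $F'$, with $\dim\N(R,X')\leq 2$. Then $L'\equiv\mu F'$ on $R$ for some $\mu\in\R$. If $\mu=0$ then $L'$ is trivial on $R\cap F'$, and otherwise $D$ is. In particular $R$ contains no line of $F'$ and, by symmetry, no line of $F$.
\end{step}
\begin{proof}
Both $F$ and $F'$ are non-zero on $\N(R,X')$. Since $L'$ and $F'$ vanish on the curves of $R\cap F$, we get $\mu$. If $\mu\neq 0$, then $D\cdot F'\cdot R=\mu^{-1}D\cdot L'\cdot R=0$. The curves of $R\cap F'$ lie in $F^\perp$, hence are proportional. So $D$ vanishes on each of them.
\end{proof}

\begin{step}\label{transverse}
Let $G\subset X'$ be a ruled locus, with line $g$, to which $F$ is transverse.
\begin{enumerate}[$(a)$]
\item If $V_0\cdot g\neq 0$ or $F'\cdot g>0$, then $G$ and $F$ are Cartier and adjacent.
\item Suppose that $F'\cdot g>0$; we then call $G$ a \emph{bridge}. Then $G$ and $F'$ are Cartier and adjacent, and there is a class $M$, trivial on $G$, with $M\cdot f'>0$. A null curve $\Gamma\subset F'$ is numerically equivalent to a curve in $G\cap F'$, and $G\cdot\Gamma=0$. If such a curve exists, then $V_0\cdot g=0$.
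\end{enumerate}
\end{step}
\begin{proof}
Suppose that $G$ contains a line $f$ of $F$, and consider the ruled surface of $G$ with section $f$. There $F$ is effective and $F\cdot f<0$, so $f^2<0$. The divisor $D$ cuts on this surface a curve different from $f$, hence not proportional to it. Since $V_0$ vanishes on both curves, $V_0\cdot g=0$. Moreover a bridge contains no line of $F$ or $F'$, by Step~\ref{surface}. So Lemma~\ref{meeting} gives $(a)$ and the first claim of $(b)$.

For all ruled surfaces of a bridge, the number $\mu$ of Step~\ref{surface} equals $(L'\cdot g)/(F'\cdot g)$. Thus one class $M_0\in\{L',D\}$ is trivial on $G\cap F'$. Take $M:=M_0-\frac{M_0\cdot g}{F\cdot g}F$.

On $\Gamma\times f'$ we have $M\cdot\Gamma=0<M\cdot f'$. So $G$ cuts on this surface only curves $\Gamma\times\{pt\}$, and $G\cdot\Gamma=0$. On the ruled surface of $G$ over such a curve, a class of $V_0$ is orthogonal to $F$, hence is a multiple of $F'$. It vanishes on $\Gamma$, while $F'\cdot\Gamma<0$. So it is zero there.
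\end{proof}

We now run the MMP for $-F$ on $X'$, with the notation of \S\ref{MMP}. Active means $V_1$-active.

\begin{step}\label{second}
\begin{enumerate}[$(a)$]
\item An active step contracts no transform of a null curve. In particular the active birational steps are special.
\item The special loci $G_1,\dotsc,G_s$ are Cartier and adjacent to $F$, and have degree zero on all null curves. We have $s\geq 2$.
\item Either some $G_i$ is a bridge, or the last step is active, $F'$ is disjoint from all the $G_i$, and $F'$ is positive on $R_k$.
\end{enumerate}
\end{step}
\begin{proof}
Let $j\leq k$ be the first step whose locus meets $F'$. Up to $X_j$ nothing changes near $F'$, so $V_1^i=V_0^i\oplus\R F'$ for $i\leq j$. An active step $i<j$ is thus $V_0$-active, and $(a)$ holds for it by Lemma~\ref{steps}$(b)$.

Some fiber of $\ph_j$ meets both $F'$ and the transform of $F$, which are disjoint. Hence $F'\cdot R_j>0$, and step $j$ is active. Claim $(a)$ holds for it because $F'$ is non-positive on null curves. If $j<k$, this step gives a bridge. This proves $(c)$.

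Consider the steps $i>j$. If $F'$ contains no null curve, then $V_1$ vanishes on all null curves. Otherwise $V_1^{j+1}\subseteq V_0$ by Step~\ref{transverse}$(b)$. In both cases $(a)$ follows.

There are at least three active steps, so $s\geq 2$. Step~\ref{transverse}$(a)$ applies to the locus of the first one. Every other special locus is disjoint from it, hence contains no line of $F$, and is adjacent to $F$ by Lemma~\ref{meeting}.

For a null curve $\Gamma\subset F$, Remark~\ref{disjoint} applied to $\Gamma\times f$ gives $G_i\cdot\Gamma=0$. For $\Gamma\subset F'$, either $G_i$ is disjoint from $F'$, or it is a bridge and Step~\ref{transverse}$(b)$ applies.
\end{proof}

Set $Z_i:=G_i\cap F$. Let $m$ be the first birational step which is not special, or $m=k$ if there is none. Then $X'\to X_m$ is a morphism, which contracts $G_1,\dotsc,G_m$ and is finite on $F$. For a class $L$ on $X'$, the pull-back of its push-forward to $X_m$ is
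$$L^\sharp:=L+\sum_{i\leq m}(L\cdot g_i)G_i.$$

\begin{step}\label{nocurve}
The ray $R_m$ does not contain the image of a curve $C\subset Z_j$, for any $j$.
\end{step}
\begin{proof}
Suppose that it does. Then $j\leq m$, because a special locus is disjoint from the loci of the earlier steps.

\emph{Assume first that the last step is active.} Then $m<k$, and $\ph_k$ has one-dimensional fibers, the general one missing $\Sigma_k$. Take a point $x\in\wi{X}$ over a point of $C$. It lies on $p_0^*G_j$ and on $\Theta_m$. Let $\zeta$ be a connected effective $1$-cycle through $x$ which is a limit of general fibers of $\wi{X}\to Y$.

The cycle $p_{k*}\zeta$ has degree $2$ and meets $\Sigma_k$. By Step~\ref{second}$(a)$ and \eqref{degree}, each of its components has degree at least $1$, and more than $1$ if it meets $\Sigma_k$. So it is a single reduced curve $r$, with
$$-K_{X'}\cdot\w{r}=1,\qquad\sum_i\Theta_i\cdot\wi{r}=1.$$
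Thus $p_{0*}\zeta$ is the sum of $\w{r}$, of another curve of degree one, and of null curves. Its $G_j$-degree is zero. If $\w{r}$ were disjoint from $G_j$, all its components would have $G_j$-degree zero, by Step~\ref{second}$(b)$. Each would be contained in $G_j$ or disjoint from it, against connectedness.

As $G_j$ is Cartier, we get $G_j\cdot\w{r}\geq 1$. Hence $\wi{r}$ misses $\bigcup_{i\geq m}\Supp\Theta_i$. This set is the preimage of its image in $X_k$, so $\zeta$ misses it too. This contradicts $x\in\Supp\Theta_m$.

\emph{Assume now that the last step is not active.} Then $s\geq 3$, and some $G_i$ is a bridge $G$, with line $g$. By Remark~\ref{disjoint}, $C$ is numerically proportional to a curve in each $Z_i$. So all the $G_i$ vanish on $C$ and are contracted in $X_m$. We can assume that $C\subset G\cap F$, and we have $F\cdot C=F^\sharp\cdot C>0$.

On the ruled surface of $G$ with section $C$, write $C\equiv a'C'+ag$, with $C'\subset G\cap F'$ and $a'>0$. Intersecting with $F$ gives $a>0$, and then intersecting with $G$ gives $G\cdot C'>0$. On the ruled surface of $F'$ with section $C'$, all components of $G$ are orthogonal to the class $M$ of Step~\ref{transverse}, hence proportional. So $C'^2>0$ there, and $C'-\varepsilon f'$ is an effective class for small $\varepsilon>0$. The image of $C'$ lies in the extremal ray $R_m$, hence so does the image of $f'$.

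The class $(F')^\sharp$ vanishes on $C$, hence on $f'$. This reads $\sum_i(F'\cdot g_i)(G_i\cdot f')=1$. Every bridge contributes a positive integer, so $G$ is the only $G_i$ which meets $F'$. Then $M^\sharp\cdot f'=M\cdot f'>0$, while $M^\sharp\cdot C=0$. This is a contradiction.
\end{proof}

\begin{step}\label{sigma}
We have $m=k=s$. There is a contraction $\sigma\colon X'\to T$, with fibers of dimension $2$, and a finite set $\ma{B}$ of Cartier $\sigma$-divisors with the following properties. Their bases are finite over $T$, their lines span $\ker\sigma_*$, each of them is adjacent to another, and every curve in a fiber meets one of them.
\end{step}
\begin{proof}
A null curve has $F^\sharp\cdot\Gamma=F\cdot\Gamma\leq 0$, so its image is not in $R_m$. By Step~\ref{nocurve} and Remark~\ref{disjoint}, either $\ph_m$ is finite on the image $F_m$ of $F$, or it contracts $f$.

In the first case $\ph_m$ is of fiber type, since step $m$ is not special, and Lemma~\ref{conic} applies. We set $\sigma:=\xi\circ\psi$ and $\ma{B}:=\{F,G_i,\wi{G}_i\}$. A curve contracted by $\psi$ meets $F$ or some $G_i$. Any other curve in a fiber of $\sigma$ meets $\psi^{-1}(A_1)$.

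In the second case the effective, $\ph_m$-ample divisor $F_m$ is covered by contracted curves. So $\ph_m$ is of fiber type, by the negativity lemma. Let $\sigma$ be the map $X'\to T:=Y$, and $\ma{B}:=\{F,G_i\}$. By Step~\ref{nocurve} the $Z_i$ are finite over $T$, so the fibers of $F\to T$ are finite unions of lines. The claims follow because $F_m$ is $\ph_m$-ample.
\end{proof}

\begin{step}\label{nobridge}
Suppose that no $G_i$ is a bridge, so that we are in the first case above. Then $F'$ is transverse to each $\wi{G}_i$, and each $\wi{G}_i$ is transverse to $F'$.
\end{step}
\begin{proof}
We have $F'\cdot\wi{g}_i>0$ by Step~\ref{second}$(c)$, and $\wi{g}_i\not\subset F'$ because $\wi{g}_i$ meets $G_i$. The $\wi{G}_i$ are disjoint, so it remains to see that one of them is positive on $f'$.

Suppose not. The map $\psi$ is finite on $F'$, since $F'$ misses $F$ and the $G_i$. So a general line $f'$ misses all the $\psi^{-1}(A_i)$. Let $R$ be a surface in $\psi^{-1}(\psi(f'))$ which contains $f'$. It meets $F$. Moreover $\dim\N(R,X')\leq 2$, because all the $G_i$ are trivial on $R$. This contradicts Step~\ref{surface}.
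\end{proof}

\begin{proof}[Proof of Th.~\ref{fibration}]
$(a)$ A null curve in $F$ is numerically equivalent to a curve in $Z_1$, by Remark~\ref{disjoint}. A null curve in $F'$ is equivalent to a curve in $G\cap F'$, for a bridge $G\in\ma{B}$, or to a curve in $\wi{G}_1\cap F'$; see Steps~\ref{transverse} and \ref{nobridge}. These sets are finite over $T$, so $-K_{X'}$ is $\sigma$-ample. A fiber is connected and meets $F$ in dimension one, so it is not contained in $F\cup F'$.

$(b)$ The space $V_1$ injects in $\Nu(X'/T)$, because it is trivial on $F$ and $\sigma(F)=T$. Its image is orthogonal to $f$. Injectivity on $S$ holds because the lines of the members of $\ma{B}$ span $\ker\sigma_*$.

$(c)$ Let $R$ be an irreducible surface in a fiber. It meets some $P\in\ma{B}$, so it contains a line $\ell$ of $P$. Then it also contains a line $\ell'$ of an adjacent $P'\in\ma{B}$. As $P\cdot\ell<0<P\cdot\ell'$, no elementary contraction maps $R$ to a point. Also $R$ is not contained in a $\sigma$-divisor, since otherwise its normalization would be a $\pr^1$-bundle with two negative curves.

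Hence every $\sigma$-divisor $Q$ meets each fiber in finitely many of its lines. A line of $Q$ meets a line of some $P\in\ma{B}$. If the two coincide, then $Q=P$: all lines of $Q$ are negative on $P$, and $Q$ is open and closed in $P$. Otherwise Lemma~\ref{meeting} applies. So $Q$ is Cartier. In the same way two distinct $\sigma$-divisors have no common line, so they are disjoint or adjacent.

The contraction of an extremal ray of $\NE(\sigma)$ has fibers of dimension at most one. If it were of fiber type, the injectivity in $(b)$ would give $\rho(X'/T)=2$. So it is birational, and its locus is a $\sigma$-divisor.

$(d)$ We use Remark~\ref{disjoint} repeatedly. Since $F$ is flat, every curve in $Z_i$ is proportional to a curve in $Z_j$, and $G_i$ is trivial on $Z_i$. If $G_i$ is a bridge, then the curves of $Z_i$ represent the classes $c$ of the flat locus $G_i$. So $G_i$ is balanced.

If there is no bridge, $G_1$ and $F'$ are disjoint and transverse to the flat locus $\wi{G}_1$. So its classes $c$ are represented by curves $C\subset G_1\cap\wi{G}_1$, with $G_1\cdot C=0$. The curve $\psi(C)$ is the image of a curve of $Z_1$, hence is proportional to a curve of $A_2$. Thus $(G_1+\wi{G}_1)\cdot C=0$, and $\wi{G}_1$ is balanced.
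\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
\noindent The four constructions give $\delta_X\geq 3$ by Section~\ref{constr}. Conversely, let $\delta_X\geq 3$. A surface has $\delta_X=\rho_X-1$, and is given by Construction Q with $T$ a point. So let $n\geq 3$, and let $\sigma\colon X'\to T$ be as in Theorem~\ref{fibration}, with general fiber $S$.

We denote by $\gamma\subset T$ a general complete intersection curve of very ample divisors ($\gamma=T$ if $n=3$). Then $X_\gamma:=\sigma^{-1}(\gamma)$ is a Gorenstein canonical threefold.

\begin{step}\label{w}
We have $-K_{X'}\equiv w$ over $T$, where $w$ is a non-negative rational combination of $\sigma$-divisors. Every $\sigma$-divisor $P$ satisfies $P\cdot(P-K)\cdot S=0$ and $h^0(S,P_{|S})=1$, and $P-K$ is $\sigma$-nef and $\sigma$-big.
\end{step}
\begin{proof}
By Theorem~\ref{fibration}$(b)$ and the Hodge index theorem, $L\mapsto L\cdot S$ is an isomorphism $\Nu(X'/T)\to\N(X'/T)$. It sends $P$ to a positive multiple of its line, and $-K$ into $\NE(\sigma)$. So the first claim follows from Theorem~\ref{fibration}$(c)$. The rest holds because $P_{|S}$ is exceptional and $P-K$ vanishes on the lines of $P$.
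\end{proof}

\subsection{The flat case}
Suppose that all $\sigma$-divisors are flat.

\begin{step}\label{finite}
The divisor $w$ defines a contraction $\alpha\colon X'\to\overline{S}$ onto a surface, and $(\alpha,\sigma)\colon X'\to\overline{S}\times T$ is finite. The product of any three $\sigma$-divisors on $X_\gamma$ is zero.
\end{step}
\begin{proof}
Let $P$ be balanced, with line $\ell$, and let $P'$ be an adjacent $\sigma$-divisor. A curve $C\subset P\cap P'$ has class $c+a\ell$ on its ruled surface in $P$, with $a\geq 0$. So $P\cdot C=-a$. On the ruled surfaces of $P'$ the divisor $P$ is effective, hence nef. Therefore $a=0$, and $C$ has self-intersection zero on both surfaces. As this holds for all such $C$, we get $P'\cdot C=0$, and $P'$ is balanced.

The support of $w_{|S}$ is connected and meets every $\sigma$-divisor. So by Theorem~\ref{fibration}$(d)$ all $\sigma$-divisors are balanced, and each vanishes on the classes $c$ of all of them. This gives the last claim. It also shows that $w\equiv c$ on every ruled surface of a $\sigma$-divisor.

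Thus $w$ is nef on its support, hence nef, and it defines a contraction $\alpha$. All the lines in an irreducible component of a $\sigma$-divisor have the same image under $\alpha$. So the ample divisor $\alpha(\Supp w)$ has dimension one, and $\overline{S}$ is a surface. Finally $(\alpha,\sigma)$ is finite because $w$ is $\sigma$-ample.
\end{proof}

\begin{step}\label{RR}
We have $K_{X_\gamma/\gamma}\equiv-w$.
\end{step}
\begin{proof}
Write $K:=K_{X_\gamma}\equiv-w+aS$, and set $d:=K_S^2$. By Serre duality, the polynomial $\chi(L):=\chi(X_\gamma,L)$ is odd in $u:=L-K/2$. So $\chi(L)=u^3/6+\tau(u)$ with $\tau$ linear. For $L$ in the span of the $\sigma$-divisors, Step~\ref{finite} gives
$$\chi(L)-\chi(0)=-\tfrac{a}{4}\,L\cdot(L+w)\cdot S+\tau(L).$$
By Step~\ref{w} and Kawamata--Viehweg vanishing, $R\sigma_*\ol(P)=R\sigma_*\ol=\ol_\gamma$. Hence $\tau(P)=0$ for every $\sigma$-divisor $P$, and $\tau(w)=0$. Next, $1=\chi(\ol_S)=\chi(S)-\chi(0)=d/8+\tau(S)$. Therefore
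$$1-g(\gamma)=\chi(0)=-\tfrac{a}{2}\bigl(d/8+\tau(S)\bigr)=-\tfrac{a}{2}.\qedhere$$
\end{proof}

\begin{step}\label{quotient}
We have $X=X'\cong(S\times T')/\Lambda$, where $T'$ is Fano and $\Lambda$ is a finite group acting faithfully on both factors. The quotient map is \'etale in codimension one, and $\rho_{S/\Lambda}\geq\delta_X+1$.
\end{step}
\begin{proof}
By Step~\ref{RR}, adjunction and the Hurwitz formula, a general fiber of $X_\gamma\to\overline{S}$ is \'etale over $\gamma$. A ramification divisor of $(\alpha,\sigma)$ dominating $\overline{S}$ would meet such a fiber. So by purity $(\alpha,\sigma)$ is \'etale over $S^\circ\times T_{\rm reg}$, for a dense open subset $S^\circ\subseteq\overline{S}$.

The monodromy actions of $\pi_1(S^\circ)$ and $\pi_1(T_{\rm reg})$ commute. Hence the second group acts on $S$ over $\overline{S}$, through a finite group $\Lambda$. Let $T'\to T$ be the corresponding Galois cover. Then $X'$ and $(S\times T')/\Lambda$ are normal finite covers of $\overline{S}\times T$ which agree over an open subset, so they are isomorphic.

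The quotient map is \'etale over $\sigma^{-1}(T_{\rm reg})$, so $T'$ is weak Fano. It has no null curves by Theorem~\ref{fibration}$(a)$. Hence $T'$ is Fano and $X'=X$. The inequality follows from Theorem~\ref{fibration}$(b)$.
\end{proof}

\begin{step}\label{group}
$X$ is given by Construction Q, and $\rho_{S/\Lambda}=\delta_X+1$.
\end{step}
\begin{proof}
Let $\theta\in\Lambda$. It fixes a point of $T'$, by the holomorphic Lefschetz formula on an equivariant resolution. As $K_X$ is Cartier, there is a root of unity $\varepsilon$ such that, for all $j$, $\theta^j$ acts by $\varepsilon^j$ on the fiber of $\omega_S$ at each of its fixed points. After twisting by a character, $\omega_S^{-1}$ thus descends to an ample line bundle $H$ on $S/\theta$.

Suppose that $\varepsilon\neq 1$. As $\theta$ acts trivially on $H^2(S,\omega_S)$, we get $\chi(S/\theta,-H)=0$. So $(K+H)\cdot H=-2$ on the minimal resolution of $S/\theta$, and $K+H$ is negative on some extremal ray. This ray is not spanned by a $(-1)$-curve, since $H$ is positive on such curves. So the resolution has Picard number at most $2$, against $\rho_{S/\Lambda}\geq 4$. Hence $\varepsilon=1$. In particular $S/\Lambda$ is Gorenstein, and $|\Lambda|$ divides $d:=K_S^2$.

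Let $\theta$ have prime order $p$. It acts on the minimal resolution $\w{S}$ with determinant one at the fixed points, which are therefore isolated. Let $\nu$ be their number. Summing the holomorphic Lefschetz formula over the non-trivial powers of $\theta$ gives $\nu(p^2-1)/12=p-1$. The quotient has $\nu$ points of type $A_{p-1}$, so
\begin{equation}\label{rho}
\rho_{\w{S}/\theta}=10-\frac{d}{p}-\frac{12(p-1)}{p+1}.
\end{equation}
This number is at least $4$, so $p=2$, $\nu=4$ and $d\in\{2,4\}$.

It remains to exclude $|\Lambda|=d=4$. In that case $\rho_{\w{S}/\theta}=\rho_{\w{S}/\Lambda}=4$. Consider the involution induced by $\Lambda$ on the minimal resolution of $\w{S}/\theta$. Its invariant classes have rank at least $4+2$, where the second summand comes from the four exceptional curves. But \eqref{rho} in degree $2$ gives rank $5$.

The equality for $\delta_X$ follows from Step~\ref{quotient} and Prop.~\ref{Q}.
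\end{proof}

\subsection{The non-flat case}
Suppose that some $\sigma$-divisor $P_0$ is not flat.

\begin{step}\label{twisted}
We have $\rho(X'/T)=4$ and $\delta_X=3$. The map $\sigma$ factors as $X'\to X_2\to Y\stackrel{\xi}{\to}T$, as in Lemma~\ref{conic}, with special loci $P_1,P_2$. For a suitable $\gamma$, and up to order, $A_1$ is supported on a section of $\xi$ and has negative self-intersection on $\xi^{-1}(\gamma)$.
\end{step}
\begin{proof}
Run the MMP for $-P_0$ over $T$. Its steps are special until a line of $P_0$ is contracted or a contraction of fiber type occurs. The special loci are disjoint $\sigma$-divisors adjacent to $P_0$, so there are at most two, by Remark~\ref{disjoint}.

If a line of $P_0$ were contracted, the contraction would be of fiber type onto $T$, as in Step~\ref{sigma}. This would give $\rho(X'/T)\leq 3$. So the last contraction is finite on $P_0$, and $\rho(Y/T)=1$ by Theorem~\ref{fibration}$(b)$. Hence there are exactly two special loci, and the first two claims follow.

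For the last one we argue as in \cite[Lemma 2.5]{CRS}. Write $a_1A_1-a_2A_2\equiv\xi^*N_0$ with $a_1,a_2>0$. If $N_0\equiv 0$, then $P_0$ is flat by Remark~\ref{disjoint}. So we can choose $\gamma$ with $N_0\cdot\gamma\neq 0$, say $N_0\cdot\gamma<0$. Then $A_1^2<0$ over $\gamma$. On a ruled surface of $P_0$ over $\gamma$, the pull-back of $A_1$ is thus supported on the negative section. So $A_1$ meets a general fiber of $\xi$ in one point. Being finite over the normal variety $T$, its support is a section.
\end{proof}

\begin{step}\label{bundles}
There is a big smooth open subset $T^\circ\subseteq T$ over which $X_2\to Y$ and $Y\to T$ are smooth, with fiber $\pr^1$.
\end{step}
\begin{proof}
The fibers of $X_2\to Y$ are integral cycles over $A_1\cup A_2$, hence over a neighbourhood of it. As $\xi$ has irreducible fibers, so does $\sigma$.

Let $e\Phi$ be a fiber of $X_\gamma\to\gamma$, with $\Phi$ reduced. We show that $e=1$. For a Cartier divisor $L$ and an integer $j$, set
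$$\chi_j(L):=\chi(X_\gamma,L+j\Phi)-\chi(X_\gamma,L+(j-1)\Phi).$$
This is the Euler characteristic of a sheaf of rank one on $\Phi$, twisted by $L$. So
$\chi_j(L)-\chi_j(0)-\frac12L\cdot(L-K)\cdot\Phi$ is a linear function on $\Nu(X'/T)$.

Let $P$ be a $\sigma$-divisor. By Step~\ref{w} and Kawamata--Viehweg vanishing, $\ol(j\Phi)$ and $\ol(P+j\Phi)$ have no higher direct images. They have the same direct image, a line bundle of degree $\lfloor j/e\rfloor$. So the linear function vanishes on every $P$, hence on $K$. Using Serre duality we get
$$\lfloor 1/e\rfloor=\chi_1(0)=\chi_1(K)=\chi_0(0)=1.$$

Thus the fibers of $\xi$ are generically reduced over a big smooth open subset $T^\circ$, and we can assume $\gamma\subset T^\circ$. As $Y$ is Cohen--Macaulay, $\xi$ is flat there, with integral fibers of genus zero. So it is smooth over $T^\circ$. Similarly $X_2\to Y$ is flat there. It is Gorenstein with $-K$ relatively ample, hence a conic bundle.

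Its discriminant is a divisor disjoint from $A_1$ and $A_2$. A vertical component would meet $A_1$. A horizontal one would cut on $\xi^{-1}(\gamma)$ a curve disjoint from $A_1$ and $A_2$, which is impossible as $A_1^2<0$. So the discriminant is empty.
\end{proof}

In the next two steps we work over $T^\circ$. The map $X'\to X_2$ blows up two disjoint local complete intersections $B_1,B_2$. They meet the fibers of $X_2\to Y$ in length at most one, by Lemma~\ref{conic}$(a)$. So they embed in $Y$ as divisors. Let $k$ and $d$ be the degrees of $B_1$ and $B_2$ over $T^\circ$.

Locally $B_1=\{v=u^k=0\}$, where $u=0$ is the support of $A_1$. Blowing up $k$ successive sections in place of $B_1$ gives a crepant morphism $\w{X}\to X'$. The fibers of $\w{X}\to Y$ over $A_1$ are chains $C_0,\dotsc,C_k$, whose ends are lines of $\wi{P}_1$ and $P_1$. The only null curves in a fiber of $\w{X}\to T^\circ$ are $C_1,\dotsc,C_{k-1}$.

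\begin{step}\label{plane}
There are a $\pr^2$-bundle $Z\to T^\circ$ and a linear $\pr^1$-subbundle $W$, with disjoint sections $S_2,S_3\subset W$. The scheme $B_2$ embeds in $Z\smallsetminus W$, and the map to $Y$ is the projection from $S_3$. Up to exchanging $P_i$ with $\wi{P}_i$, one of the following holds:
\begin{enumerate}[$(i)$]
\item $X'$ is the blow-up of $Z$ along $S_3$, $B_2$ and $B_1':=B_1$;
\item $k,d\geq 2$, and $\w{X}$ is the blow-up of $Z$ along $S_3$, $B_2$, a third disjoint section $S_4\subset W$, and the successive sections of a scheme $B_1'$ of degree $k-1$.
\end{enumerate}
In both cases $B_1'$ is curvilinear, supported on $S_2$, and fiberwise not tangent to $W$. Moreover:
\begin{equation}\label{star}
\text{a line of $Z_t$ other than $W_t$ meets these subschemes in total length $\leq 2$.}
\end{equation}
\end{step}
\begin{proof}
Contract $P_2$, and all the $C_i$ except $C_0$; or else all except $C_1$. We get two smooth families of Hirzebruch surfaces $\mathbb{F}_e$, with $e\leq 2$ because $-K_{\w{X}}$ is nef. They differ by an elementary transformation, and the parity of $e$ is constant in a family. So in one of them all fibers are $\mathbb{F}_1$. If $k=1$ or $d=1$, we can assume that this is the first family, by exchanging $P_1$ with $\wi{P}_1$ or $P_2$ with $\wi{P}_2$.

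The centers miss the $(-1)$-curves, because the transforms of these curves have positive degree. Contracting the $(-1)$-curves gives $Z$ and $S_3$, and $W$ corresponds to $A_1$. The transform of a line other than $W_t$ has positive degree, which gives \eqref{star}.
\end{proof}

\begin{step}\label{identify}
Over $T^\circ$, either $X'$ is the blow-up in Construction A or B, or $\w{X}$ is the blow-up in Construction C, for suitable line bundles on $T^\circ$.
\end{step}
\begin{proof}
The barycenter of $B_2$ is a section $S_0$ of the affine bundle $Z\smallsetminus W$. With this origin, $Z\smallsetminus W$ is the total space of a sum of line bundles $\ma{Y}\oplus\ma{Z}$. We use coordinates $y,z$ such that the lines $y=\text{const}$ pass through $S_3$, and the lines $z=\text{const}$ through $S_2$. Then $Y\smallsetminus A_1$ is the total space of $\ma{Y}$, and $\deg_\gamma\ma{Y}>0$ by Step~\ref{twisted}.

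Near $S_2$ we use the coordinates $u=1/y$ and $v=z/y$. If $j$ is the degree of $B_1'$, then
$$B_1'=\{v=c_1u+\cdots+c_{j-1}u^{j-1},\ u^j=0\},\qquad c_i\in H^0(\ma{Z}\otimes\ma{Y}^{i-1}).$$
For $j\geq 2$ its tangent line is $z=c_1$.

\emph{Suppose that $d\geq 2$.} By \eqref{star}, $B_2$ embeds both in $\ma{Y}$ and in $\ma{Z}$. So the direct image of $\ol_{B_2}$ is isomorphic both to $\bigoplus_{0\leq i<d}\ma{Y}^{-i}$ and to $\bigoplus_{0\leq i<d}\ma{Z}^{-i}$. Hence $\deg_\gamma\ma{Z}=\deg_\gamma\ma{Y}$.

On $B_2$ write $z=\sum_{i<d}q_iy^i$, with $q_i\in H^0(\ma{Z}\otimes\ma{Y}^{-i})$. For $i\geq 2$ this bundle has negative degree on $\gamma$, so $q_i$ vanishes there. Thus over $\gamma$ the scheme $B_2$ lies on a line, and $d=2$ by \eqref{star}. Now $q_1$ vanishes nowhere, and $q_0=0$ by the choice of the origin. So $\ma{Y}\cong\ma{Z}=:\ol(N)$, and $B_2=\{y=z,\ y^2=b\}$ with $b\in H^0(2N)$.

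If $j\geq 2$, then over $\gamma$ the function $z-c_1$ is a section of a line bundle of positive degree on $B_2$. It vanishes somewhere, against \eqref{star}. So $j=1$. In case $(i)$ we get Construction B.

In case $(ii)$, the section $S_4$ of $W\cong\pr^1\times T^\circ$ avoids $S_2$, $S_3$, and by \eqref{star} the line $y=z$. Its slope $\lambda$ is a regular function on the big open subset $T^\circ$, hence a constant. We get Construction C.

\emph{Suppose that $d=1$.} Then $B_2=S_0$ and we are in case $(i)$. If $k=1$ we get Construction A. Let $k\geq 2$. By \eqref{star} the line $z=c_1$ misses $S_0$, so $c_1$ trivializes $\ma{Z}$. If $k\geq 3$, then $c_2$ vanishes somewhere on $\gamma$, again contradicting \eqref{star}. So $k=2$.

In homogeneous coordinates $(x_0:y:z)$ we now have $B_1=\{z=x_0,\ x_0^2=0\}$, and $S_0,S_3$ are the coordinate sections in $\{y=0\}$. This is Construction B with $\ol(N)=\ma{Y}^{-1}$ and $b=0$, where $y$ plays the role of $x$.
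\end{proof}

\begin{step}\label{extend}
$T$ is Fano, and the divisors $D_i$, or $N$, can be taken Cartier on $T$. The divisors $M_{ij}$, or $-K_T\pm N$, are nef. The variety $X$ is the anticanonical model of the resulting blow-up $\bX$, and $X'$ is its anticanonical model over $T$.
\end{step}
\begin{proof}
Let $P$ be a $\sigma$-divisor whose support over $T^\circ$ is the image of the exceptional divisor of a section. Its base is finite and birational over $T$, hence equal to $T$. So $\sigma_*\ol_{\Supp P}(-K)$ is locally free on $T$, by Lemma~\ref{local}. Over $T^\circ$ it is a sum of two line bundles, as in \eqref{hexagon}. Since $T^\circ$ is big, the splitting extends to $T$, and both summands are line bundles there.

In case A this applies to $P_1$ and $P_2$. It shows that $K_T$ and all the $D_i-D_j$ are Cartier, and we can take $D_3=0$. In cases B and C it applies to $P_1$ if $d=2$, and to $P_2$ if $d=1$. It shows that $K_T$ and $K_T+N$ are Cartier. As $T$ is of Fano type, it is Gorenstein canonical.

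The section $b$ extends, so $\bX\to T$ is defined. By the formulas of Section~\ref{constr}, $-K_{\bX}$ is nef and big over $T$. The relative anticanonical algebras of $\bX$ and $X'$ agree over $T^\circ$, hence over $T$, since both fibrations are equidimensional. So there is a crepant morphism $\bX\to X'$, and $-K_{\bX}$ is nef. Restricting it to the divisors listed in Section~\ref{constr}, we see that the $M_{ij}$, or $-K_T\pm N$, are nef. Hence $-K_T$ is nef.

If $-K_T$ were not ample, it would vanish on a rational curve, and so would all the $D_i$, or $N$. Over the normalization of this curve $\bX$ would be a product, covered by null curves horizontal over $T$. This contradicts Theorem~\ref{fibration}$(a)$.
\end{proof}

\begin{step}\label{conditions}
The positivity assumptions of Prop.~\ref{A} or \ref{BC} hold.
\end{step}
\begin{proof}
The divisor $D$ dominates $T$, since $D\cdot f>0$. So $V$ injects in $\Nu(X'/T)$, and by counting dimensions $V^\perp\cap\N(X'/T)=\R(D\cdot S)$. The MMP for $-D$ over $T$ gives disjoint $\sigma$-divisors $Q_1,Q_2$, to which $D$ is transverse, with lines $\ell_1,\ell_2$ independent on $V$.

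Let $\Gamma\subset X'$ be a null curve, and $C:=\sigma(\Gamma)$. Let $\Gamma_j$ be a positive multiple of a curve in $D\cap Q_j$, lying over $C$, with $\sigma_*\Gamma_j=\sigma_*\Gamma$. Then $\Gamma_j\equiv\Gamma+a_j(D\cdot S)$, and $a_j\geq 0$ because $-K$ is nef. If $a_1>0$, then $Q_2\cdot\Gamma<Q_2\cdot\Gamma_1=0$, so $\Gamma\subset Q_2$. Likewise $a_2>0$ implies $\Gamma\subset Q_1$.

Hence $a_j=0$ for some $j$, so $\Gamma_j$ is null and $D\cdot\Gamma_j=0$. On the ruled surface of $Q_j$ with section $\Gamma_j$, the components of $D$ are orthogonal to $V$, hence proportional. Thus:
\begin{equation}\label{moves}
\text{for some $j$, $Q_j$ has a null section of self-intersection $0$ over a cover of $C$.}
\end{equation}

\emph{Cases B and C.} Suppose that $-K_T+N$ is not ample, and let $C$ be a rational curve on which it vanishes. Then $N\cdot C<0$ and $b_{|C}=0$. By the list in the proof of Prop.~\ref{BC}, $X'$ has exactly one null curve over $C$, and it is rational. In case C the same holds if $-K_T-N$ vanishes on $C$, because $\w{W}$ is contracted onto $T$ in $X'$. But by \eqref{moves} this null curve moves on a surface $\pr^1\times\pr^1$, a contradiction.

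\emph{Case A.} Here $Q_1$ and $Q_2$ are disjoint sides of the hexagon. Let $C$ be a curve on which some $M_{ij}$ vanishes; the corresponding vertex contains a null curve over $C$. By \eqref{moves}, for $Q_1$ or for $Q_2$ both summands in \eqref{hexagon} vanish on $C$. The other four $M_{ij}$ with $i\neq j$ are then positive on $C$, since $-K_T\cdot C>0$.

The symmetries of the hexagon are realized by permuting the $D_i$ and by changing all their signs; see \cite[Lemma 6.3]{CRS}. So we obtain $(A1)$, unless $Q_1$ and $Q_2$ are opposite and both occur in \eqref{moves}.

In that case let $Q_1=E_1$ and $Q_2=E_1'$. The classes trivial on $E_1$ form a space of dimension at most $3$, hence spanned by $E_2,E_3,E_1'$. The plane $V\cap\ell_1^\perp$ lies in this space and vanishes on the null curves of $E_1'$. On these curves $E_2$ and $E_3$ vanish, while $E_1'$ is negative. So $E_2,E_3\in V$, and similarly $E_2',E_3'\in V$. As $\dim V=3$, these four classes satisfy a relation. On the fibers their only relation is $E_2+E_3'\equiv E_3+E_2'$, so this holds on $X'$. Hence $D_2\equiv D_3$, and $D_2\sim D_3$ because $T$ is Fano. This is $(A2)$.
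\end{proof}

Steps~\ref{group}, \ref{twisted}, \ref{extend} and \ref{conditions} prove Theorem~\ref{main}.\qed

\section{Examples}\label{examples}
\begin{example}[Construction C is needed]
Let $T=\pr^1$. The formula for the blow-up of a curve gives $(-K_X)^3=36$ in Construction A, $30-2\deg N\geq 26$ in Construction B, and $24$ in Construction C. Construction Q gives only $S\times\pr^1$, because $\pr^1$ has no non-trivial unimodular involution; the singular curves of this product have degree $2$. Construction C with $\ol(N)=\ol(1)$ gives a threefold which is singular along a curve of degree $1$. So it does not arise from the other constructions.
\end{example}

\begin{example}[Defect $4$ without a product]
Let $S\subset\pr(1,1,1,2)$ be a smooth surface with equation $v^2=x^4+x^2q_2(y,z)+q_4(y,z)$. The involution changing the signs of $x$ and $v$ has four isolated fixed points. The quotient has Picard number $5$, by \eqref{rho}. Let $T=\pr^1\times\pr^1$, with the involution acting by $-1$ on both factors. Construction Q gives a $4$-fold $X$ with $\delta_X\geq 4$, whose singularities are $16$ points of type $\frac12(1,1,1,1)$. Having isolated singular points, $X$ is not a product. So $\delta_X=4$, by Theorem~\ref{main} and \eqref{rho}.
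\end{example}

\begin{example}[Weil divisors, and non-Gorenstein varieties]
Let $X\subset\pr^n\times(\pr^1)^n$ be defined by $x_0s_j=x_jt_j$ for $j=1,\dotsc,n$. It is an irreducible complete intersection, smooth in codimension $2$, and toric. So it is Gorenstein canonical, and it is Fano with $\ol(-K_X)=\ol(1,\dotsc,1)$. We have $\rho_X\geq n+1$, while the Weil divisor $\{x_0=t_1=\cdots=t_n=0\}$ is isomorphic to $\pr^{n-1}$. Its curves span a subspace of codimension at least $n$. Hence the defect defined by Weil divisors is unbounded.

It is also unbounded if $K_X$ is only $\Q$-Cartier and $X$ is log terminal, since toric log del Pezzo surfaces have arbitrarily large Picard number.
\end{example}

\end{document}
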